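\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}

\title{A finite-dimensional injective group which is not Helly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a group which acts properly and cocompactly on a six-dimensional injective polyhedral complex, but on no Helly graph. It contains two elements whose translation lengths have ratio $\sqrt5$ in every geometric action on a finite-dimensional injective space. The main step is to build an injective complex whose large-scale geometry imposes prescribed inequalities between translation lengths.
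\end{abstract}

\tableofcontents

\section{Introduction}

Injective metric spaces are the $\ell^\infty$ counterpart of CAT$(0)$ spaces and median spaces. A geodesic space is \textbf{\textit{injective}} if every family of pairwise intersecting closed balls has a common point. A connected graph whose combinatorial balls have this property is a \textbf{\textit{Helly graph}}. A group is called injective, respectively Helly, if it acts geometrically on such a space, respectively graph.

Hyperbolic groups, cocompactly cubulated groups and Garside groups are Helly (see \cite{Lang}, \cite{CCGHO}, \cite{HuOs}). Every Helly group acts geometrically on a \emph{finite-dimensional} injective space, namely the injective hull of the graph \cite{CCGHO}. The discrete structure has strong consequences. Helly groups are biautomatic \cite{CCGHO}, and their translation lengths in the graph are rational (\cite{HaOs}, \cite{HaeAut}).

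One is led to ask for the converse: \emph{is a group which acts geometrically on a finite-dimensional injective space necessarily Helly?} We refer to the open questions collected by Haettel in \cite[Section 13]{HaeNotes}. The closest earlier result is due to Hughes and Valiunas \cite{HV}, who found an injective group which is not Helly. Their group is a lattice in the product of the isometry groups of the hyperbolic plane and of a tree. The corresponding injective space contains the injective hull of the hyperbolic plane and has infinite dimension.

We show that the answer is negative in finite dimension as well.

\begin{thm}\label{main}
There is a group $G$ which acts geometrically on a six-dimensional injective polyhedral complex and which is not Helly.
\end{thm}

The obstruction is the following rigidity property.

\begin{thm}\label{ratio}
The group $G$ contains elements $a,b$ of infinite order such that, in every geometric action of $G$ on a finite-dimensional injective space, the translation lengths satisfy $|b|=\sqrt5\,|a|$.
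\end{thm}

Linear conditions with integer coefficients on finitely many lengths cannot force an irrational ratio. We use instead an infinite system of inequalities between lengths of words, described by a finite graph. The model for one inequality is the region
\[
\{(x,y,z)\in\RR^3\mid z\geq\lambda\min(x,y)\},\qquad \lambda>0,
\]
with the length metric induced by the $\ell^\infty$ norm. For $\lambda\leq1$ it is a $1$-Lipschitz retract of $\RR^3$ (compare \cite{DP}), whereas for $\lambda>1$ three balls violate the Helly property. We place such regions in a cocompact space by means of a square complex which recognises a diagonal line. Reflections then force any other injective metric to look like an $\ell^\infty$ metric on them, where $\lambda$ is a ratio of two translation lengths.

\subsection{Structure of the paper}
Section \ref{s:prelim} collects the facts on injective spaces that we need.

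Section \ref{s:words} describes the system of inequalities and a solution of it by planar strips.

Section \ref{s:square} constructs the square complex.

In Section \ref{s:space} we build the space and the group, and prove that the space is injective.

In Section \ref{s:rigid} we show that the inequalities hold in every action and deduce both theorems.

\section{Preliminaries}\label{s:prelim}

\subsection{Injective spaces and Helly graphs}

A \textbf{\textit{geometric action}} is a proper cocompact isometric action on a proper metric space $H$. We write $|g|=\lim d(u,g^nu)/n$ for the translation length, and $H^F$ for the set of points fixed by a set $F$ of isometries. Dimension means covering dimension. For an injective space it bounds the combinatorial dimension, since the injective hulls of finite subsets embed in the space.

We use the following known results.
\begin{itemize}
\item[(I1)] Injective spaces are contractible. Non-empty intersections of balls in them, and their $1$-Lipschitz retracts, are injective (see \cite{Lang}).
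\item[(I2)] If a finite group $F$ acts isometrically on an injective space $H$, then $H^F$ is non-empty and injective \cite[Proposition 1.2]{Lang}. Applying this to the intersection of the balls of radius $\frac12\operatorname{diam}(Fu)$ centred on $Fu$ gives $d(u,H^F)\leq\frac12\operatorname{diam}(Fu)$.
\item[(I3)] Let $H$ be injective, and let $\Delta$ be the set of functions $\varphi:H\to\RR$ with $\varphi(u)+\varphi(v)\geq d(u,v)$ for all $u,v$. There is an $\operatorname{Isom}(H)$-equivariant map $\pi:\Delta\to H$, $1$-Lipschitz for the supremum distance, such that $d(\pi\varphi,u)\leq\varphi(u)$ \cite[Propositions 3.1 and 3.7]{Lang}.
\item[(I4)] A complete, locally compact, simply connected length space of finite dimension is injective if each point is the centre of an injective ball of positive radius \cite[Theorem 1.2]{MieCH}.
\item[(I5)] If a group acts geometrically on a finite-dimensional injective space, then each subgroup $\ZZ^n$ acts by translations on an isometrically embedded $n$-dimensional normed space (\cite[Theorems 1.1 and 1.2]{DL1} and \cite[Theorem 1.2]{DL2}). In particular, elements of infinite order have positive translation length.
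\item[(I6)] An injective normed space of dimension $n$ is linearly isometric to $(\RR^n,\ell^\infty)$ \cite{Nach}.
\item[(I7)] If a group acts geometrically on a Helly graph, then it acts geometrically on the injective hull of its vertex set, and this hull has finite dimension \cite[Theorem 6.3]{CCGHO}. All translation lengths of this action are rational (\cite{HaOs}, \cite{HaeAut}).
\end{itemize}
We also recall a standard observation (see \cite{Ruane}). In a geometric action, the centraliser of $g_1,\dots,g_n$ acts cocompactly on each set $\{u\mid d(u,g_iu)\leq C\text{ for all }i\}$. Indeed, only finitely many conjugates of the tuple $(g_i)$ move some point of a given compact set by at most $C$.

\subsection{Cones and mirrors}\label{ss:cones}

The \textbf{\textit{cone}} on a finite simple graph is the set of non-negative functions on its vertices whose support is a clique. We give it the length metric induced by the $\ell^\infty$ norm. Each vertex defines a \textbf{\textit{ray}}, and each induced subgraph defines a \textbf{\textit{full subcone}}. A cone is a finite-dimensional CAT$(0)$ cube complex with its $\ell^\infty$ metric, so it is injective (\cite{MieCube}, \cite{Bow}). Products of cones are cones. Gluing two cones along a common full subcone also gives a cone.

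Let $S$ be a space with closed subsets $M_1,\dots,M_n$, called \textbf{\textit{mirrors}}. Following Davis \cite{Davis}, we set
\[
S^\diamond=S\times(\ZZ/2)^n/\!\sim,\qquad (s,\epsilon)\sim(s,\epsilon+e_j)\ \text{ for }s\in M_j.
\]
We identify $S$ with $S\times\{0\}$ and call $e_j$ the \textbf{\textit{reflection}} in $M_j$. The space $S^\diamond$ is obtained by $n$ successive doublings. Hence, if $S$ is a cone and the mirrors are full subcones, then $S^\diamond$ is a cone and $S$ is a full subcone of it.

The next lemma will show that certain mirrors separate.

\begin{lem}\label{separation}
Let $S$ be simply connected and locally path-connected, and let $\varphi:S\to\RR$ be continuous. Let $M$ be a closed subset of $S$ which is an open subset of a level set $\varphi^{-1}(t)$. Suppose that a path meets $M$ at exactly one time, and that $\varphi-t$ changes sign at this time. Then every path with the same endpoints meets $M$.
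\end{lem}
\begin{proof}
Choose an open set $O$ with $O\cap\varphi^{-1}(t)=M$. Glue $O\times\{\pm1\}$ to $(S\setminus M)\times\{\pm1\}$ over $O\setminus M$ by the sign of $\varphi-t$. This gives a double cover of $S$. A lift of the given path changes sheet over $S\setminus M$, while a lift of a path avoiding $M$ does not. So two such paths cannot be homotopic relative to their endpoints.
\end{proof}

\subsection{Commuting involutions}

Flats in an injective space need not be injective, but those of top rank are. Together with (I6), this restricts the possible reflections, as in Hoda's work on crystallographic groups \cite{Hoda}.

\begin{prop}\label{dihedral}
Let $\Gamma$ act geometrically on a finite-dimensional injective space $H$, and suppose that $\Gamma$ has a finite-index subgroup $\Gamma_0$ of cohomological dimension at most $3$. Let $r_j,r_j'\in\Gamma$, $j=1,2,3$, be involutions. Assume that those with different indices commute, and that each $t_j=r_jr_j'$ has infinite order. For $T\subseteq\{1,2,3\}$ put
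\[
t_T=\prod_{j\in T}t_j,\qquad F_T=\langle r_j'\ (j\in T),\ r_j\ (j\notin T)\rangle .
\]
\begin{enumerate}
\item For $i\neq j$, the number $|t_it_j|$ equals either $\max(|t_i|,|t_j|)$ or $|t_i|+|t_j|$. The second case occurs for at most one pair $\{i,j\}$.
\item We have $d(H^{r_j},H^{r_j'})\geq\frac12|t_j|$ and $d(H^{F_\emptyset},H^{F_T})=\frac12|t_T|$.
\end{enumerate}
\end{prop}
\begin{proof}
Conjugation by $r_j$ inverts $t_j$ and fixes the other $t_i$. Hence $A=\langle t_1,t_2,t_3\rangle\cong\ZZ^3$. By (I5), the set
\[
M=\{u\in H\mid d(u,tu)=|t|\text{ for all }t\in A\}
\]
contains an $A$-invariant copy $V$ of $A\otimes\RR$, normed by translation length.

We first show that $M$ is injective. Let $u_i\in M$ and $\rho_i\geq0$ satisfy $d(u_i,u_j)\leq\rho_i+\rho_j$. The function
\[
\varphi(u)=\inf_{i,\ t\in A}\big(d(u,tu_i)+\rho_i+|t|\big)
\]
lies in $\Delta$, and each $t\in A$ moves it by at most $|t|$. By (I3), $\pi\varphi\in M$ and $d(\pi\varphi,u_i)\leq\rho_i$ for all $i$.

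The centraliser $Z$ of $A$ acts geometrically on $M$, so it is finitely generated. By Bieri \cite[Theorem 8.8]{Bieri}, the centre of a non-abelian group of cohomological dimension $n<\infty$ has cohomological dimension at most $n-1$. Thus $Z\cap\Gamma_0$ is abelian of rank $3$, and $A$ has finite index in $Z$. It follows that $M$ lies in a bounded neighbourhood of $V$. Pairwise intersecting balls of $V$ therefore have a common point once their radii are increased by a fixed constant. By rescaling and compactness $V$ is injective, so $V\cong(\RR^3,\ell^\infty)$ by (I6).

The $r_j$ induce three commuting linear isometric reflections of $V$, negating the vectors $t_j$. Up to order, scaling of each vector and signed permutation of coordinates, these vectors are thus either $e_1,e_2,e_3$ or $e_1+e_2,e_1-e_2,e_3$. This proves (1).

For any involutions $r,r'$ we have $|rr'|\leq2d(H^r,H^{r'})$. This gives the lower bounds in (2), because $t_T$ is the product of an involution of $F_\emptyset$ and one of $F_T$. Conversely, $F_\emptyset$ preserves $M$, so it fixes some $u\in M$. The orbit $F_Tu=\{t_{T'}^{-1}u\mid T'\subseteq T\}$ has diameter $|t_T|$, and (I2) gives the upper bound.
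\end{proof}

\section{A system of inequalities}\label{s:words}

This section describes the inequalities which force the ratio $\sqrt5$, and then the strips which will realise them geometrically.

\subsection{The graph}

Words are non-empty positive words in the alphabet $\cA=\{a,b,p_1,q_1,p_2,q_2\}$. Put
\[
(u_1,v_1)=(a^5,b),\qquad (u_2,v_2)=(b,a).
\]
We define a finite directed graph $B$ in which each edge $e$ carries two words, written $\alpha(e)|\beta(e)$. It has two components for each index $\nu\in\{1,2\}$, and we drop this index from $p,q,u,v$.
\begin{itemize}
\item The \textbf{\textit{growth component}} has vertices $\emptyset$, $q$ and $pq$, a loop $u|u$ at each vertex, and four further edges
\[
\emptyset\xrightarrow{\,p|p\,}pq,\qquad \emptyset\xrightarrow{\,q|p\,}q,\qquad pq\xrightarrow{\,u|p\,}q,\qquad q\xrightarrow{\,u|q\,}\emptyset .
\]
\item The \textbf{\textit{conversion component}} has one vertex and two loops, $p|v^3$ and $q|v$.
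\end{itemize}
Paths in $B$ are always directed. We extend $\alpha$ and $\beta$ to paths by concatenation.

\begin{prop}\label{system}
Let $\ell$ be a real function on words with $\ell(w^n)=n\ell(w)$ and $\ell(ww')\leq\ell(w)+\ell(w')+C$ for some constant $C$. If $\ell(\beta(\gamma))\leq\ell(\alpha(\gamma))$ for every closed path $\gamma$ in $B$, then $\ell(b)=\sqrt5\,\ell(a)$.
\end{prop}
\begin{proof}
Fix $\nu$, and let $\sigma$ be the substitution $p\mapsto ppq$, $q\mapsto pq$. Let $n$ be the length of $w_k=\sigma^k(p)$. We define words $w_{k-1},\dots,w_0$ of length $n$ in the symbols $p,q,u$, such that deleting the symbols $u$ from $w_j$ leaves $\sigma^j(p)$.

Given $w_{j+1}$, divide its symbols $p,q$ into the blocks $\sigma(p)$ and $\sigma(q)$. Replace the first symbol of each block $\sigma(l)$ by $l$, and its other symbols by $u$. The result is $w_j$. There is a closed path at $\emptyset$ labelled $w_j|w_{j+1}$, whose current vertex records the part of the block still to be written. Since $w_0=pu^{n-1}$, we get $\ell(w_k)\leq\ell(w_0)\leq n\ell(u)+O(1)$.

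If $w_k$ contains $n_p$ letters $p$, the conversion component gives $(n+2n_p)\ell(v)\leq\ell(w_k)$. As $k\to\infty$ we have $n_p/n\to(\sqrt5-1)/2$, so $\sqrt5\,\ell(v)\leq\ell(u)$. For $\nu=1,2$ this reads $\sqrt5\,\ell(b)\leq5\ell(a)$ and $\sqrt5\,\ell(a)\leq\ell(b)$.
\end{proof}

\subsection{Strips}

We attach to each word a vector $c=(c_1,c_2)$, additively, by
\[
c(a)=(1,1),\qquad c(p_2)=(\sqrt5,3),\qquad c(q_2)=(\sqrt5,1),
\]
\[
c(b)=\sqrt5\,c(a),\qquad c(p_1)=\sqrt5\,c(p_2),\qquad c(q_1)=\sqrt5\,c(q_2).
\]
Let $\varepsilon=c_2-c_1$ and $\theta=(3-\sqrt5)/2\in(0,1)$. For each index $\nu$ one checks that
\[
c_1(p)=c_1(q)=c_1(u),\quad\varepsilon(u)=0,\quad\varepsilon(ppq)=\theta\varepsilon(p),\quad\varepsilon(pq)=\theta\varepsilon(q).
\]
We associate a linear map $f:\RR^2\to\RR^2$ to each component of $B$, and a vector $\psi$ to each vertex. On a growth component, $f(s,t)=(s,(1-\theta)s+\theta t)$ and $\psi(w)=(0,\varepsilon(w))$, with $\psi(\emptyset)=0$. On a conversion component, $f(s,t)=(t,t)$ and $\psi=0$. For every edge $e$ from $e^-$ to $e^+$ we then have
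\begin{equation}\label{cocycle}
f(c(\alpha(e)))-c(\beta(e))=\psi(e^+)-\psi(e^-).
\end{equation}
The map $f$ has non-negative coefficients and is $1$-Lipschitz for the $\ell^\infty$ norm. Its first coordinate is one of the two coordinate functions.

Let $W$ be a large number and $I=[-W,W]$. For a letter $l$ with $c(l)=(c_1,c_2)$, set
\[
E_l=\big([0,\tfrac{c_1}2]\times I\big)\cup\big([\tfrac{c_1}2,c_1]\times(c_2+I)\big)\subseteq\RR^2 .
\]
Its left and right sides are translates of $I$. For a word $w$, finite or bi-infinite, the \textbf{\textit{strip}} $E_w$ is obtained by placing translates of these polygons end to end. A strip is the region between two non-decreasing staircases. It is therefore closed under the coordinatewise maximum $\vee$ and minimum $\wedge$.

Let $(e_n)_{n\in\ZZ}$ be a bi-infinite path in $B$, where $e_n$ is regarded as lying over $[n,n+1]$. Let $Y_\alpha$ and $Y_\beta$ be the strips of its two words. Let $x(n)\in Y_\alpha$ and $z(n)\in Y_\beta$ be the midpoints of the copies of $I$ over $n$. By \eqref{cocycle}, we can position the strips so that $z(n)=f(x(n))-\psi(e_n^-)$ for all $n$.

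\begin{lem}\label{strips}
If $W$ is large enough, then $f(Y_\alpha)\subseteq Y_\beta$ for every bi-infinite path.
\end{lem}
\begin{proof}
On a conversion component, the image of $f$ is the diagonal line. It lies in $Y_\beta$ as soon as $W\geq\sqrt5$. On a growth component, each point of $Y_\alpha$ has the form $x(n)+(0,t)+O(1)$ with $|t|\leq W$. Its image is $z(n)+(0,\theta t)+O(1)$. The error terms are bounded independently of $W$ and of the path, so the image lies in $Y_\beta$ when $(1-\theta)W$ is large.
\end{proof}

We fix such a $W$. Since all vectors $c(l)$ have positive coordinates, we can then fix integers $R\geq3$ and $L\geq R+2$ with the following properties. They hold for every path, all $i,k\in\ZZ$, every $x\in Y_\alpha$ over $[i-1,i+1]$ and every $z\in Y_\beta$ over $[k-1,k+1]$.
\begin{itemize}
\item[(R)] If $|k-i|\geq R$, both coordinates of $f(x)-z$ have absolute value greater than $1$ and have the sign of $i-k$.
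\item[(L)] If $|k-i|\leq R$, then $f(x)$ lies over $[k-L+1,k+L-1]$.
\end{itemize}

\section{A square complex with a marked diagonal}\label{s:square}

We need a finite non-positively curved square complex which can tell whether $x$ is ahead of $z$. Such complexes arise from tile sets in which any two adjacent sides determine the tile (see Kari and Papasoglu \cite{KP}). Lukkarila \cite{Luk} showed that such a tile set can mark a single diagonal. We need a symmetric version, and give a direct proof using the Lucas property of Delannoy numbers \cite{Raz}.

\begin{lem}\label{colouring}
The edges of the grid $\ZZ^2$ can be coloured with finitely many colours so that:
\begin{enumerate}
\item the colours of any two adjacent sides of a unit square determine the other two;
\item the colouring is invariant under $(i,k)\mapsto(k,i)$;
\item the colour of an edge determines which of its endpoints lie on the diagonal $i=k$.
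\end{enumerate}
\end{lem}
\begin{proof}
Define $D(i,k)\in\FF_5$ by $\sum_{i,k\geq0}D(i,k)s^it^k=1/P(s,t)$, where $P=1-s-t-st$. Then $D$ is symmetric, and
\begin{equation}\label{recurrence}
D(i+1,k+1)=D(i,k)+D(i+1,k)+D(i,k+1).
\end{equation}
We have $1/P=P^4/P(s^5,t^5)$, and $P^4$ has degree $4$ in each variable. Hence $D(i,k)=\prod_jD(i_j,k_j)$, where $i_j,k_j$ are the digits in base $5$. Direct computation gives $D(j,j)=1,3,3,3,1$ for $j=0,\dots,4$, and $D(1,2)=D(2,3)=0$.

For $\mu\in\{0,\dots,4\}$ put $\tau_{\mu,n}=5^n+\mu(5^n-1)/4$. Along a subsequence of $n$, the five arrays $D(i+\tau_{\mu,n},k+\tau_{\mu,n})$ converge pointwise to symmetric arrays $D_\mu:\ZZ^2\to\FF_5$ satisfying \eqref{recurrence}. We claim that
\[
i=k\iff D_\mu(mi,mk)\neq0\ \text{ for all }\mu\text{ and all }m\in\{1,2\}.
\]
The direct implication follows from the product formula. Suppose that $i\neq k$. After exchanging $i$ and $k$ if necessary, there are $m\in\{1,2\}$ and $j\geq0$ with $m(k-i)\equiv5^j\pmod{5^{j+1}}$. For large $n$, the $j$-th digits of $mi+\tau_{\mu,n}$ and $mk+\tau_{\mu,n}$ are then congruent modulo $5$ to $g_\mu$ and $g_\mu+1$, where
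\[
g_\mu=\lfloor 5^{-j}mi+\mu\chi\rfloor,\qquad \chi=\frac{5^{j+1}-1}{4\cdot5^j}\in[1,\tfrac54).
\]
The five integers $g_\mu$ are distinct and lie among six consecutive integers. So one of them is $1$ or $2$ modulo $5$, and for this $\mu$ we have $D_\mu(mi,mk)=0$. The claim follows.

Colour an edge $e$ by the values of all the $D_\mu$ at the lattice points of the segments $e$ and $2e$. Property (1) follows from \eqref{recurrence}, property (2) from symmetry, and property (3) from the claim.
\end{proof}

Given a bi-infinite path $(e_n)$ in $B$, we label each vertex $(i,k)\in\ZZ^2$ by the following data, taken up to translation:
\begin{itemize}
\item the colouring of the window $[i-2L,i+2L]\times[k-L,k+L]$;
\item the two subpaths of $(e_n)$ over $[i-2L,i+2L]$ and over $[k-L,k+L]$;
\item the \textbf{\textit{height}} $h$, which is $k-i$ truncated to $[-R,R]$.
\end{itemize}
Call horizontal edges \textbf{\textit{$x$-edges}} and vertical edges \textbf{\textit{$z$-edges}}, and orient them in the increasing direction. Take one labelled plane for each path. Identify two cells whenever a translation matches them together with the labels of their vertices. The quotient is a finite square complex $K$.

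\begin{prop}\label{square}
\begin{enumerate}
\item Each corner of $K$ belongs to at most one square. In particular, $K$ and all its subcomplexes are non-positively curved.
\item A vertex with $|h|<R$ has exactly one outgoing $z$-edge. This edge spans a square with every $x$-edge at the vertex.
\end{enumerate}
\end{prop}
\begin{proof}
(1) We show that the labels of a vertex $(i,k)$ of a square and of its two neighbours in the square determine the fourth label. The subpaths are clearly determined. The three windows cover the fourth, except for two adjacent sides of one unit square, and Lemma \ref{colouring}(1) determines these. If $|k-i|\leq2L$, then $k-i$ can be read from the window by Lemma \ref{colouring}(3). Otherwise the four heights are equal. Thus links are simple bipartite graphs.

(2) The window of $(i,k)$ contains the edge from $(k+L,k)$ to $(k+L+1,k)$. By symmetry it determines the colour of the edge from $(k,k+L)$ to $(k,k+L+1)$. Lemma \ref{colouring}(1) then determines the whole next row. The edge $e_{k+L}$ belongs to the first subpath, and the new height is $h+1$. So the label of $(i,k+1)$ is determined. Finally, every $x$-edge is the bottom of a square, whose side at the given vertex must be this outgoing edge.
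\end{proof}

\section{Construction of the space}\label{s:space}

We now assemble a compact space from three pieces and prove the following.

\begin{prop}\label{existence}
The space $X$ defined in Subsection \ref{ss:assembly} is a six-dimensional injective polyhedral complex, and the group $G$ defined there acts geometrically on it.
\end{prop}

\subsection{Thickenings}

Consider a non-positively curved cube complex whose edges are oriented, are divided into types, and carry words. Assume that parallel edges of a cube have the same orientation, type and word, and that a cube has at most one direction of each type. Its \textbf{\textit{thickening}} is obtained by replacing each cell by a product with one factor for each type. This factor is $E_w$ if the cell has an edge of that type carrying $w$, and is $I$ otherwise. We denote thickenings by a hat and give them the $\ell^\infty$ length metric.

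A type $x$ gives two local coordinates $(x_1,x_2)$, defined up to additive constants. We say that \textbf{\textit{$x$ is at a vertex}} on the thickenings of cells without $x$-edges. A strip is locally a cone, and links in the complex are flag. So a thickening is locally a cone, each ray of which increases or decreases exactly one local coordinate.

Let $B'$ be the graph whose vertices are the paths of length $2L$ in $B$ and whose edges are those of length $2L+1$. The second subpath in the labels defines a map $K\to B'$ which collapses $x$-edges. Form the fibre product
\[
N=K\times_{B'}K .
\]
This is a three-dimensional cube complex. Its $x$-edges come from $x$-edges of the first factor, and its \textbf{\textit{$y$-edges}} from $x$-edges of the second. Its $z$-edges are pairs of $z$-edges with the same image in $B'$. At a vertex, any $x$-edge and $y$-edge span a square. They span a cube with a $z$-edge exactly when each of them spans a square with it. By Proposition \ref{square}(1), $N$ is non-positively curved.

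An $x$-edge of $K$ over $[i,i+1]$ carries the word $\alpha(e_i)$, and a $z$-edge over $[k,k+1]$ carries $\beta(e_k)$. This defines $\widehat K$ and $\widehat N$. Each bi-infinite path in $B$ gives maps $Y_\alpha\times Y_\beta\to\widehat K$ and $Y_\alpha\times Y_\alpha\times Y_\beta\to\widehat N$.

\subsection{The main piece}

Let $\delta(x,z)$ be the vector $f(x)-z$, with both coordinates truncated to $[-1,1]$. It descends to a continuous piecewise linear map $\delta:\widehat K\to[-1,1]^2$. Indeed, on a cell with a vertex of height $\pm R$ it equals $\mp(1,1)$, by (R). On any other cell, the labels determine $k-i$ and the subpath between $i$ and $k$, and hence determine $f(x)-z$.

On $\widehat N$ write $\delta=\delta(x,z)$ and $\delta'=\delta(y,z)$. Consider the compact polyhedron
\[
U=\{\delta\wedge\delta'\leq0\}\subseteq\widehat N,
\]
where the inequality is coordinatewise. We give $U$ four mirrors:
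\begin{align*}
M_x&=\{x\text{ is at a vertex}\},& M_z&=\{z\text{ is at a vertex and }\delta_1\leq0\},\\
M_y&=\{y\text{ is at a vertex}\},& M_z'&=\{z\text{ is at a vertex and }\delta_1'\leq0\}.
\end{align*}
Let $P_3=U^\diamond$, with the length metric on each component. Exchanging the two factors of $N$ defines an involution $\omega$, and $(\ZZ/2)^4\rtimes\langle\omega\rangle$ acts isometrically on $P_3$.

\begin{lem}\label{local}
Every point of $P_3$ is the centre of an injective ball of positive radius.
\end{lem}
\begin{proof}
Let $s\in U$, and let $C$ be the cone which models $\widehat N$ at $s$. The mirrors through $s$ are given by conditions which define full subcones of $C$, because the first coordinate of $f$ is a coordinate function. We want to retract onto $U$ by
\[
\rho(x,y,z)=\big(x,\ y,\ z+((\delta\wedge\delta')\vee0)\big).
\]

Suppose that, in one of the two factors, $s$ lies in a cell with a vertex of height $R$. Then $U$ is a neighbourhood of $s$, and $P_3$ is a cone near $s$. So assume that this is not the case. Near $s$, the new value of $z$ is then
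\begin{equation}\label{push}
z\vee\big(f(x)\wedge f(y)\big).
\end{equation}
Here $f(x)$ or $f(y)$ is omitted if, in the corresponding factor, $s$ lies in a cell with a vertex of height $-R$. At most one term is omitted, as $s\in U$. By (L) and Lemma \ref{strips}, all the remaining terms lie in the part of $Y_\beta$ which is determined by the image in $B'$. Hence \eqref{push} lies in this strip too. Moreover, \eqref{push} is a $1$-Lipschitz function of the six local coordinates.

It remains to deal with branching in the direction of $z_1$. In each of the following cases we give a cone $C'$ containing a neighbourhood of $s$ in $U$, near whose apex $\rho$ is well defined and continuous.

\textbf{Case 1:} $z$ is not at a vertex at $s$. Then $\widehat N$ is locally a product with the strip in which $z$ varies. Take $C'=C$.

\textbf{Case 2:} $z$ is at a vertex and $\min(\delta_1,\delta_1')(s)<0$. Then $\rho$ changes only $z_2$, and $\widehat N$ is locally a product with the interval $I$ in which $z_2$ varies. Take $C'=C$.

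In the remaining cases $z$ is at a vertex and $\min(\delta_1,\delta_1')(s)=0$. Normalise the local coordinates to vanish at $s$, and let $x_*$ be the first coordinate of $f(x)$, where $*\in\{1,2\}$.

\textbf{Case 3:} only one of $\delta_1,\delta_1'$ vanishes at $s$, say $\delta_1=x_*-z_1$. Let $C_-$ be the full subcone $\{z_1\leq0,\ x_*\leq0\}$. For each ray $\lambda$ which increases $z_1$, let $C_\lambda$ be the full subcone spanned by $\lambda$ and its neighbours. Form $C'$ by gluing disjoint copies of the $C_\lambda$ to $C_-$ along $C_\lambda\cap C_-$. Since $x_*\leq z_1$ on $U$, a neighbourhood of $s$ in $U$ embeds in $C'$. The map $\rho$ replaces $z_1$ by $\max(z_1,x_*)$. It preserves $C_-$ and each $C_\lambda$, compatibly with the gluing. We take $C_-\cap\{z_1=0\}$ as the mirror $M_z$ of $C'$.

\textbf{Case 4:} both vanish at $s$. Then all vertices of the cells around $s$ have $|h|<R$ in both factors. By Proposition \ref{square}(2), at most one ray increases $z_1$. If there is one, it is adjacent to every ray which leaves $z_1$ unchanged, and we take $C'=C$. If there is none, we take $C'=\{\min(x_*,y_*)\leq0\}\subseteq C$. This is the cone on the graph obtained by deleting the edges between rays increasing $x_*$ and rays increasing $y_*$. It contains $U$ near $s$, and on it $\rho$ keeps $z_1\leq0$.

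In every case $\rho$ is a retraction onto $U$ which does not increase the lengths of paths. The mirrors through $s$ extend to full subcones of $C'$. The map $\rho$ preserves them, because it never changes $x$ or $y$, and does not change $z_1$ where $\delta_1\leq0$ or $\delta_1'\leq0$. So $\rho$ extends near the apex of the cone $(C')^\diamond$ formed with these mirrors. A small ball of $P_3$ around $s$ is therefore a $1$-Lipschitz retract of a ball in a cone. It is injective by (I1).
\end{proof}

\begin{lem}\label{threedim}
The space $P_3$ is homotopy equivalent to a polyhedron of dimension at most $3$. Each connected set fixed pointwise by the reflections in $M_x$, $M_y$ and $M_z'$ lies in one of finitely many compact contractible subpolyhedra.
\end{lem}
\begin{proof}
Forgetting $x_2,y_2,z_2$ gives a map $\widehat N\to N$ whose fibres are products of three intervals. Decreasing $x_2,y_2$ and increasing $z_2$ preserves $U$ and all its mirrors. So each of these sets meets a fibre either in the empty set or in a set which is star-shaped about the same corner.

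Let $U_0$ be the image of $U$, and take the images of the mirrors as its mirrors. The piecewise linear surjection $P_3\to U_0^\diamond$ then has contractible fibres. Such a map between compact polyhedra is a homotopy equivalence \cite{Smale}. A connected set fixed by the three reflections lies in one of the finitely many fibres over vertices of $N$.
\end{proof}

\subsection{Assembling the pieces}\label{ss:assembly}

For a vertex $v$ of $B'$, let $\Gamma_v\subseteq K$ be the graph of those $x$-edges over $v$ whose endpoints have height $R$. Let $\Gamma\subseteq N$ be the graph of those $z$-edges whose endpoints have height $R$ in both factors. We embed $\widehat\Gamma_v\times\widehat\Gamma_v$ and $\widehat\Gamma$ in $U\subseteq P_3$ by taking the midpoint of each unused factor $I$.

Subdivide these graphs so that each edge carries one letter. Choose a large finite field $\FF$ of characteristic $3$, and give all these edges distinct \textbf{\textit{tags}} in $\FF$. Let $\cR$ be the thickened rose with one petal, carrying $l$, for each pair $(l,\lambda)\in\cA\times\FF$. Let $0\in\cR$ be the midpoint of its central interval $I$. Letters and tags define locally injective maps $\widehat\Gamma_v\to\cR$ and $\widehat\Gamma\to\cR$.

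The piece $P_1$ serves to erase the tags. Take the square complex with one vertex, horizontal loops $(l,\lambda)\in\cA\times\FF$ and vertical loops $s\in\FF$. For each $(l,s,s')\in\cA\times\FF^2$ it has a square with left side $s$, right side $s'$, bottom $(l,s'-s)$ and top $(l,s'+s)$. This is a bireversible automaton of lamplighter type (compare \cite{BDR}). Any two adjacent sides determine the square, so the complex is non-positively curved. We obtain $P_1\supseteq\cR$ by thickening the horizontal direction only.

The piece $P_2$ is $(\cR^\diamond)^3$, where $\cR^\diamond$ is the double of $\cR$ along its central interval.

We join the pieces by cylinders $\Sigma\times[0,1]$ of three kinds:
\begin{itemize}
\item $\Sigma=\cR$, joining $\cR\subseteq P_1$ to $\cR\times\{0\}\times\{0\}\subseteq P_2$;
\item $\Sigma=\widehat\Gamma$, joining $\widehat\Gamma\subseteq P_3$ to its image in $\cR\times\{0\}\times\{0\}$;
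\item $\Sigma=\widehat\Gamma_v\times\widehat\Gamma_v$, joining this subset of $P_3$ to its image in $\cR\times\cR\times\{0\}$.
\end{itemize}
To keep the symmetries of the pieces, we do this equivariantly. Let $Q_2=((\ZZ/2)^3\rtimes S_3)\times\langle\kappa_2\rangle$ and $Q_3=((\ZZ/2)^4\rtimes\langle\omega\rangle)\times\langle\kappa_3\rangle$, where $\kappa_j$ has order two and acts trivially on $P_j$. Put $Q=Q_2\times Q_3$. Let $\cX$ be obtained from
\[
(Q\times P_1)\sqcup(Q\times_{Q_2}P_2)\sqcup(Q\times_{Q_3}P_3)
\]
by attaching a free $Q$-orbit of each cylinder. We identify each piece with its copy indexed by $1\in Q$.

Let $X$ be the universal cover of the component of $\cX$ which contains $P_2$. Let $G$ be the group of all lifts to $X$ of the elements of $Q$ which preserve this component.

\begin{proof}[Proof of Proposition \ref{existence}]
The pieces $P_1$ and $P_2$ and the cylinders are locally cones. So is $P_3$ near the attaching sets, where $\delta=\delta'=(-1,-1)$. Each attaching map is locally an isomorphism onto a full subcone. Hence $\cX$ is locally a cone at all attaching points. Together with Lemma \ref{local}, this shows that $\cX$ is locally injective. It is a compact polyhedron of dimension $6$, so $X$ is injective by (I4). The group $G$ contains the deck group with finite index, so it acts geometrically.
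\end{proof}

Fix a lift $o\in X$ of $(0,0,0)\in P_2$. Through $\cR\times\{0\}\times\{0\}$, each tagged word defines an element of $G$. We identify a word in $\cA$ with the tagged word whose tags are all zero. In particular, this defines $a,b\in G$.

\section{Translation lengths in an arbitrary action}\label{s:rigid}

Throughout this section $G$ acts geometrically on a finite-dimensional injective space $H$, and translation lengths refer to $H$. Our goal is the following.

\begin{prop}\label{inequality}
For every closed path $\gamma$ in $B$ we have $|\beta(\gamma)|\leq|\alpha(\gamma)|$.
\end{prop}

\subsection{Blocks and boxes}

Fix a coarsely equivariant quasi-isometry $\Phi:X\to H$, and put $d_\Phi(s,s')=d(\Phi s,\Phi s')$. By (I2), for each finite subgroup $F\leq G$, the sets $\Phi(X^F)$ and $H^F$ are at Hausdorff distance $O(1)$, uniformly in $F$. Both $X^F$ and $H^F$ are geodesic. Hence each path in $H^F$ has a \textbf{\textit{shadow}}: a path in $X^F$ whose $\Phi$-image stays within $O(1)$ of it. As endpoints of the shadow we may take any points of $X^F$ whose images are within $O(1)$ of the given endpoints.

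A \textbf{\textit{block}} is a component $\widetilde P$ of the preimage in $X$ of $P_j$, for $j=2$ or $3$. The fixed set of $\kappa_j$ in $\cX$ is the union of the copies of $P_j$. Let $\kappa$ be the lift of $\kappa_j$ which fixes $\widetilde P$ pointwise. Since $X^\kappa$ is connected, it equals $\widetilde P$. So $\widetilde P$ is injective, and in particular contractible.

The stabiliser of $\widetilde P$ is the centraliser of $\kappa$, and it acts geometrically on $H^\kappa$. It contains with finite index the fundamental group of a component of $P_j$. This group has cohomological dimension at most $3$, by Lemma \ref{threedim} for $j=3$, and because it is a product of three free groups for $j=2$. Thus Proposition \ref{dihedral} applies to the action of the stabiliser on $H^\kappa$.

Each block has three \textbf{\textit{families of reflections}}. For $P_2$ they are the lifts, having a fixed point in the block, of the reflections of the three factors. For $P_3$ they are the same lifts of the reflections in $M_x$, $M_y$ and $M_z'$. The first local coordinates of the three directions extend to real functions on the simply connected space $\widetilde P$. Each of them is constant on the connected set $\widetilde P^r$, for any reflection $r$ of the corresponding family.

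A \textbf{\textit{box}} consists of two reflections $r_j,r_j'$ from each family, on whose fixed sets the corresponding function takes different values, together with \textbf{\textit{corners}} $s_T\in\widetilde P$ fixed by the groups $F_T$ of Proposition \ref{dihedral}. Two of these reflections from different families commute, because they lift commuting elements of $Q$ and have a common fixed point. The reflections $r_j,r_j'$ have no common fixed point in $\widetilde P$, so $t_j$ has infinite order by (I2).

The sets $\widetilde P^{F_T}$ have uniformly bounded diameter. For $P_2$ they are copies of $I^3$, and for $P_3$ this follows from Lemma \ref{threedim}. Proposition \ref{dihedral}(2) therefore gives, uniformly over all boxes,
\begin{equation}\label{box}
d_\Phi(s_\emptyset,s_T)=\tfrac12|t_T|+O(1).
\end{equation}
Exchanging $r_j$ and $r_j'$ does not change $|t_T|$. So \eqref{box} holds for any two corners which differ in the directions of $T$.

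\subsection{Lengths of words}

\begin{lem}\label{words}
Let $w,w'$ be tagged words, and let $\bar w$ be the word $w$ with its tags set to zero.
\begin{enumerate}
\item We have $d_\Phi(o,wo)=|w|+O(1)$ and $|ww'|=|w|+|w'|+O(1)$.
\item If $w$ has $n$ letters, then $|w|=|\bar w|+O(1+\log n)$.
\item The endpoints of any lift of the loop $(w,w')$ of $\cR\times\cR\times\{0\}$ are at $d_\Phi$-distance $\max(|w|,|w'|)+O(1)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The block containing $o$ is $\mathcal T^3$, where the thickened tree $\mathcal T$ is the universal cover of $\cR^\diamond$. Let $F$ be generated by $\kappa$ and by the reflections of the second and third families which fix $o$. Then $X^F=\mathcal T\times I\times I$. In this set, the copy of $I^3$ containing $wo$ separates $o$ from $ww'o$.

Take a geodesic in $H^F$ whose endpoints are near $\Phi(o)$ and $\Phi(ww'o)$. Its shadow meets this copy of $I^3$, so the geodesic passes within $O(1)$ of $\Phi(wo)$. Hence
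\[
d_\Phi(o,ww'o)=d_\Phi(o,wo)+d_\Phi(o,w'o)+O(1).
\]
Applying this to powers of $w$ gives the first assertion, and the second follows.

(2) Suppose first that $n$ is a power of $3$. Let $\mathsf s$ be the cyclic shift of $\FF^n$. Then $(\mathsf s-1)^n=0$, so $\mathsf s+1$ is invertible. Given the tags $\lambda\in\FF^n$ of $w$, there is an annulus of squares in $P_1$ with top $w$ and vertical sides $(\mathsf s+1)^{-1}\lambda$. Its bottom has the same letters as $w$, and has tags $(\mathsf s-1)(\mathsf s+1)^{-1}\lambda$. After $n$ such steps all tags vanish. So $w$ and $\bar w$ are conjugate in $G$.

In general, cut $w$ into $O(1+\log n)$ subwords whose lengths are powers of $3$, and use (1).

(3) The lifts of $w,w',w'$ span a box in $\mathcal T^3$. Exchanging the last two factors shows that $|t_2|=|t_3|$ and $|t_1t_2|=|t_1t_3|$. By Proposition \ref{dihedral}(1), $|t_1t_2|=\max(|t_1|,|t_2|)$. We conclude by \eqref{box} and (1).
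\end{proof}

\subsection{Proof of Proposition \ref{inequality}}

Fix a closed path $\gamma$ with $m$ edges, and set $\xi=|\alpha(\gamma)|/m$ and $\zeta=|\beta(\gamma)|/m$. Words have infinite order in $G$, since they act freely on $\mathcal T$, so $\xi,\zeta>0$. From now on, constants may depend on $\gamma$.

Let $Y_\alpha,Y_\beta$ be the strips of the periodic path $\cdots\gamma\gamma\cdots$, and put
\[
\Omega=\{(x,y,z)\in Y_\alpha\times Y_\alpha\times Y_\beta\mid z\geq f(x)\wedge f(y)\}.
\]
Formula \eqref{push} retracts the product onto $\Omega$, so $\Omega$ is contractible. Its image in $U$ meets the attaching sets of the cylinders. Hence the map $\Omega\to U$ lifts to a block $\widetilde P=X^\kappa$.

For $k\geq\min(i,j)+R$, let $[i,j,k]\in\widetilde P$ be the image of $(x(i),x(j),z(k))$. We use the following involutions of $\widetilde P$. Each is specified by a connected subset of $\Omega$ whose image it fixes.
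\begin{itemize}
\item The reflection $r_i^x$ of the first family fixes the points where $x$ lies over $i$. The reflection $r_j^y$ of the second family is defined likewise.
\item The reflection $r_k^z$ of the third family fixes the points where $z=z(k)$ and $y$ lies over $(-\infty,k-R]$.
\item A lift of $\omega$, again denoted by $\omega$, fixes the points where $x=y$. It exchanges $[i,j,k]$ and $[j,i,k]$.
\end{itemize}
For an interval $J=[i,i']$ with integer endpoints $i<i'$, write $t_J^x=r_i^xr_{i'}^x$, and define $t_J^y,t_J^z$ likewise. Three such intervals $J_1,J_2,J_3$ with $\max J_2+R\leq\min J_3$ define a box, whose corners are points $[i,j,k]$.

We need two lemmas, one metric and one topological.

\begin{lem}\label{metric}
For intervals $J,J'$ of lengths $l,l'\leq2n$, we have up to errors $O(\log n)$:
\[
\tfrac12|t_J^x|=\xi l,\qquad \tfrac12|t_J^z|=\zeta l,\qquad \tfrac12|t_J^xt_{J'}^y|=\xi\max(l,l').
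\]
Moreover, $\frac12|t^x_{[0,2n]}t^z_{[k,k+n]}|=\max(2\xi,\zeta)n+O(\log n)$ for every $k$.
\end{lem}
\begin{proof}
Complete $J,J'$ to a box whose third interval lies far above both. Its bottom face maps into some $\widehat\Gamma_v\times\widehat\Gamma_v$, and the cylinder moves it into $P_2$ by a distance at most $1$. By Lemma \ref{words}(1), a subpath of $\cdots\gamma\gamma\cdots$ with $l$ edges has an $\alpha$-word of translation length $\xi l+O(1)$. So the first and third formulas follow from \eqref{box} and Lemma \ref{words}. For the second, take a box whose third interval is $J$ and whose first two lie far below it, and use $\widehat\Gamma$ in the same way.

For the last assertion, put $J=[0,2n]$, $J_k=[k,k+n]$ and
\[
g(k)=|t_J^xt_{J_k}^z|-\max\big(|t_J^x|,|t_{J_k}^z|\big).
\]
These two intervals belong to a box whose second interval lies far below. By Proposition \ref{dihedral}(1), $g(k)$ is either $0$ or at least $2\min(2\xi,\zeta)n-O(\log n)$. By \eqref{box}, $g(k+1)-g(k)=O(1)$.

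For large $k$, the intervals $J,J,J_k$ define a box. At least one of its two pairs of directions $(x,z)$ and $(y,z)$ satisfies the formula with the maximum. The involution $\omega$ exchanges the corners of the two corresponding faces through $[0,0,k]$. So \eqref{box} gives $g(k)=O(1)$. If $n$ is large, it follows that $g(k)=0$, first for large $k$ and then for all $k$.
\end{proof}

\begin{lem}\label{topological}
Let $n>2R$ and $S=\widetilde P^\omega$. Every path in $S$ from $[0,0,R]$ to a fixed point of $r_n^x$ contains a fixed point of $r_{n-R}^z$.
\end{lem}
\begin{proof}
Let $A$ and $M$ be the sets of points of $S$ fixed by $r_n^x$ and by $r_{n-R}^z$, respectively. They contain $[n,n,n+R]$ and $[0,0,n-R]$, respectively. Each is the fixed set of a finite subgroup of $G$, so each is connected.

Points of $S$ project to points of $U$ with the same image in both factors $\widehat K$. Hence $\delta=\delta'\leq0$ on $S$. So a point of $S$ lies over $M_z'$ as soon as $z$ is at a vertex, and $M$ is open in a level set of $z_1:S\to\RR$.

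Consider the path coming from $\Omega$ which rises from $[0,0,R]$ to $[0,0,n+R]$ and then follows $x=y$ to $[n,n,n+R]$. It crosses $M$ exactly once. By Lemma \ref{separation}, every path in $S$ with these endpoints meets $M$. As $A$ is path-connected, it remains to prove that $A\cap M=\emptyset$.

Let $K^+\subseteq K$ consist of the cells with no vertex of height $-R$. Since $\delta\leq0$ on $S$, the projection $S\to K$ takes values in a component of $K^+$. It lifts to the universal cover of this component, which is a CAT$(0)$ square complex. The half-plane spanned by the vertices $(i,k)$ with $k-i>-R$ also lifts to it, compatibly at $(0,R)$. We use the same names for the lifted vertices.

The image of $A$ lies in the connected graph of $z$-edges through $(n,n+R)$, which contains $(n,n-R+1)$. The image of $M$ lies in the connected graph of $x$-edges through $(0,n-R)$, which contains $(n-1,n-R)$. These two last vertices are joined to $v=(n-1,n-R+1)$ by an $x$-edge and a $z$-edge, respectively.

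By Proposition \ref{square}(1), the only square of $K$ at this corner has the vertex $(n,n-R)$, of height $-R$. So the two edges span no square in $K^+$, and their hyperplanes do not cross. The two halfspaces which do not contain $v$ are therefore disjoint. One contains the image of $A$ and the other contains the image of $M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inequality}]
Suppose that $\zeta>\xi$. For large $n$, consider the points
\[
s_0=[0,0,R],\qquad s_1=[n,n,n+R],\qquad s_2=[2n,0,n+R].
\]
The points $s_0,s_2$ are corners of the box given by $[0,2n]$, $[-1,0]$, $[R,n+R]$. The points $s_1,s_2$ are corners of the box given by $[n,2n]$, $[0,n]$, $[n+R,n+R+1]$.

Choose $u_0,u_1\in H^{\{\kappa,\omega\}}$ and $u_2\in H^\kappa$ with $d(u_j,\Phi s_j)=O(1)$. Put $\rho_2=d(u_1,u_2)$ and $\rho_0=d(u_0,u_2)-\rho_2$. By \eqref{box} and Lemma \ref{metric},
\[
\rho_2=\xi n+O(\log n),\qquad \rho_0=\max(\xi,\zeta-\xi)\,n+O(\log n).
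\]
The balls $B(u_0,\rho_0)$, $B(u_2,\rho_2)$ and $B(\omega u_2,\rho_2)$ of $H^\kappa$ intersect pairwise, since the last two contain $u_1$. Their intersection is thus non-empty, injective and $\omega$-invariant. By (I2) it contains a point $u$ fixed by $\omega$.

Join $u_0$ to $u$ by a geodesic of $H^{\{\kappa,\omega\}}$, and $u$ to $u_2$ by a geodesic of $H^\kappa$. Their shadows $\gamma_0\subseteq\widetilde P^\omega$ and $\gamma_2\subseteq\widetilde P$ can be chosen to form a path from $s_0$ to $s_2$.

Fix $\eta<1$ with $\max(\xi,\zeta-\xi)<\eta\zeta$, and let $n'=\lfloor\eta n\rfloor$. The fixed set of $r_{n'}^x$ in $\widetilde P$ is open in a level set of $x_1$. It is crossed exactly once by the path coming from $\Omega$ which rises from $s_0$ to $[0,0,n+R]$ and then follows the $x$-direction to $s_2$. By Lemma \ref{separation}, one of $\gamma_0,\gamma_2$ contains a fixed point of $r_{n'}^x$.

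Suppose that $\gamma_2$ does. Since $r_{2n}^x$ fixes $s_2$, Proposition \ref{dihedral}(2) and Lemma \ref{metric} give
\[
\rho_2\geq\tfrac12|t^x_{[n',2n]}|-O(1)=(2-\eta)\xi n-O(\log n).
\]
This is false for large $n$. So $\gamma_0$ contains a fixed point of $r_{n'}^x$. By Lemma \ref{topological}, it also contains a fixed point of $r_{n'-R}^z$. Since $r_R^z$ fixes $s_0$, we obtain in the same way
\[
\rho_0\geq\tfrac12|t^z_{[R,n'-R]}|-O(1)=\eta\zeta n-O(\log n).
\]
For large $n$ this contradicts the choice of $\eta$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{ratio}}

\begin{proof}[Proof of Theorem \ref{ratio}]
By Lemma \ref{words}(1) and Proposition \ref{inequality}, the function $\ell(w)=|w|$ satisfies the hypotheses of Proposition \ref{system}. Hence $|b|=\sqrt5\,|a|$. As noted above, $a$ and $b$ have infinite order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
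The action on $X$ is given by Proposition \ref{existence}. If $G$ were Helly, (I7) would give a geometric action on a finite-dimensional injective space in which $|a|$ and $|b|$ are rational. Both are positive by (I5), and this contradicts Theorem \ref{ratio}.
\end{proof}

\begin{rmk}
The proof of Theorem \ref{ratio} uses the involutions of $G$. It does not decide whether some finite-index subgroup of $G$ is Helly, nor whether $G$ is biautomatic.
\end{rmk}

\end{document}
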